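\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[On a duality for minimal log discrepancies]
{On a duality for minimal log discrepancies of automorphisms of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\age}{age}
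\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\begin{abstract}
Let $g$ be an automorphism of finite order of an $n$-dimensional Fano variety, and suppose that $g$ preserves an anticanonical divisor and has no fixed point on it. We prove that all fixed points have the same $g$-twisted minimal log discrepancy, and that the values for $g$ and $g^{-1}$ add up to $n$. The variety is assumed to have an equivariant crepant modification which is a local complete intersection. As an application, we compute the error in precise inversion of adjunction for a class of quotients of cones.
\end{abstract}

\maketitle

\section{Introduction}
Three conjectures have guided the study of the minimal log discrepancy (mld): the ascending chain condition (ACC), lower semi-continuity (LSC), and precise inversion of adjunction (PIA). The first two together imply termination of flips \cite{Sho}.

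LSC was proved for smooth varieties and for local complete intersections (lci) in \cite{EMY}, \cite{EM}. Nakamura \cite{Nak} proved it for varieties with a crepant resolution by a Deligne--Mumford stack. A proof in general was recently given by Landi \cite{Lan}, and another was announced by Liu (see \cite{GNS}).

PIA is the equality $\mld_y(Y,S)=\mld_y(S)$ for a normal Cartier divisor $S\subset Y$. For klt divisors on hyperquotient singularities it is due to Nakamura and Shibata \cite{NS1}, \cite{NS3}. Gongyo, Nakamura and Shibata \cite{GNS} deduced it from LSC for all dlt pairs. However, Nakamura and Shibata \cite{NS:cex} found that both PIA and LSC in families can fail when $S$ is only log canonical. This leaves the following problem.

\begin{prob}\label{prob}
Determine $\mld_y(S)-\mld_y(Y,S)$ when $Y$ is klt and $(Y,S)$ is log canonical.
\end{prob}

The mld of a quotient by a finite group is the minimum of contributions $\mld^g$ indexed by the group elements (Section \ref{subsec:tw}). PIA can fail because some element contributes to $(Y,S)$ but not to $S$. For a cone over a Fano variety, this happens when the element has no fixed point on an anticanonical divisor. Our main theorem concerns this situation.

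A \textit{crepant lci modification} of a Gorenstein variety $X$ is a projective birational morphism $\rho\colon X'\to X$ from a normal lci variety with $K_{X'}=\rho^*K_X$.

\begin{thm}\label{thm:main}
Let $X$ be a Gorenstein klt Fano variety of dimension $n\ge1$, and $g$ an automorphism of finite order. Assume the following two conditions:
\begin{itemize}
\item $g$ preserves a divisor $D\in|-K_X|$ and has no fixed point on $D$, and
\item $X$ has a $g$-equivariant crepant lci modification $X'\to X$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] The fixed loci of $g$ on $X$ and on $X'$ are finite and non-empty.
\item[(ii)] The number $c(g):=\mld^g_x(X)$ is independent of the fixed point $x\in X$. It equals the age of $g$ on the virtual tangent space of $X'$ at every fixed point.
\item[(iii)] $c(g)+c(g^{-1})=n$.
\item[(iv)] $c(g)-n/2$ is an even integer. It is zero if $n\le4$, or if $g$ is conjugate to $g^{-1}$ in $\Aut X$.
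\end{itemize}
\end{thm}

The second condition holds if $X$ is lci or has an equivariant crepant resolution. It always holds for $n\le3$, since an equivariant terminalization then has only hypersurface singularities. No condition is imposed on the singularities of $D$.

For a Fano manifold, (ii) says that all fixed points have the same age. Examples are $(\mbP^1)^n$ with the diagonal involution, and the Grassmannians of $\mbC^m$ with the cyclic permutation of the coordinates.

For an involution we get $c(g)=n/2$, whatever the singularity at the fixed point is. When $n=3$, this is close to Cheltsov's theorem that a threefold with an Enriques hyperplane section is either a cone or canonical \cite{Che}.

Although mld's are only semi-continuous in general, the number $c(g)$ does not jump.

\begin{cor}\label{cor:family}
Let $\mcX\to T$ be a flat projective morphism onto a variety, and $g$ an automorphism of finite order over $T$. Suppose that each fiber is a klt lci Fano variety satisfying the first condition of Theorem \ref{thm:main}. Then $\mld^g_x(\mcX_p)$ is independent of the closed point $p\in T$ and of the fixed point $x\in\mcX_p$.
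\end{cor}

We now return to Problem \ref{prob}. Let $X$ be a Gorenstein klt Fano variety of dimension $n\ge2$, and $D\in|-K_X|$ a normal klt divisor. Let $G$ be a finite group acting on $X$, preserving $D$ and acting freely on it. Assume that $X$ has a $G$-equivariant crepant lci modification. Put
\[
C:=\Spec\bigoplus_{k\ge0}H^0(X,\mcO_X(kD)),
\]
and let $s$ be the invariant function on $C$ given by $1\in H^0(X,\mcO_X(D))$. For a representation $V$ of $G$, set
\[
Y:=(C\times V)/G,\qquad S:=\{s=0\}\subset Y,
\]
and let $y$ be the image of $(\text{vertex},0)$. The cone $C$ need not be a complete intersection or a quotient singularity.

\begin{thm}\label{thm:PIA}
In this setting, $\mld_y(S)=\dim V$, and
\[
\mld_y(S)-\mld_y(Y,S)=\max\Big\{0,\ \max_{g\ne1}\big(\age_V(g^{-1})-c(g)\big)\Big\}.
\]
In particular, PIA fails if $\codim_VV^g>n$ for some $g\in G$. If every element of $G$ is conjugate to its inverse, then the difference equals
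\[
\tfrac12\max\Big\{0,\ \max_{g\in G}\codim_VV^g-n\Big\}.
\]
\end{thm}

\begin{rmk}\label{rmk:limits}
These results fall short of the main open problems of the subject: they prove neither the ACC nor termination of flips. They answer Problem \ref{prob} only for the cones above. We do not know whether the second condition in Theorem \ref{thm:main} can be dropped, or whether $c(g)=n/2$ always holds.
\end{rmk}

Theorem \ref{thm:main} follows from two opposite inequalities. The first is local. By semi-continuity, the contributions of $g$ and $g^{-1}$ at one fixed point add up to at most $n$.

The second is global, and compares any two fixed points. We join them by an equivariant rational curve. If their contributions added up to less than $n$, this curve would move while its pullback of $D$ stays fixed. It would then degenerate into $D$, where $g$ would have a fixed point. This is an equivariant version of the logarithmic form of Mori's bend and break used by Keel and McKernan \cite{KMc}.

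Section 2 defines twisted mld's and states the results which we quote. Section 3 contains the two inequalities and the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:family}. Theorem \ref{thm:PIA} is proved in Section 4.

\subsection*{Notation and convention}
The ground field is $\mbC$, and varieties are irreducible.
\begin{itemize}
\item We put $\ee(\theta):=\exp(2\pi\sqrt{-1}\,\theta)$.
\item A function $f$ has \textit{weight} $\theta$ for an automorphism $g$ if $f\circ g=\ee(\theta)f$. The fixed locus of $g$ on $X$ is $X^g$.
\item If $g$ has eigenvalues $\ee(\theta_j)$ on a vector space $V$, with $0\le\theta_j<1$, then $\age_V(g):=\sum\theta_j$. The age extends additively to virtual representations.
\end{itemize}

\section{Preliminaries}
\subsection{Minimal log discrepancies}
We use the terminology of \cite{KM}. Let $(X,\Delta)$ be a log canonical pair, and write $a_E(X,\Delta)$ for the log discrepancy of a prime divisor $E$ over $X$. A \textit{divisorial valuation} is a valuation $v=q\ord_E$ with $q\in\mbQ_{>0}$, and we put $A_{X,\Delta}(v):=q\,a_E(X,\Delta)$. For a point $\eta\in X$ of positive codimension, not necessarily closed, $\mld_\eta(X,\Delta)$ is the minimum of $a_E(X,\Delta)$ over all $E$ with center $\overline{\{\eta\}}$.

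For a finite cover which is \'etale in codimension one, equipped with the pulled back boundary, a divisorial valuation and its restriction have the same log discrepancy \cite[Proposition 5.20]{KM}.

\begin{thm}\label{thm:known}
Let $X$ be a klt variety.
\begin{itemize}
\item[(i)] \textup{(\cite[Theorem 1.1]{Lan})} The function $x\mapsto\mld_x(X)$ on the closed points of $X$ is lower semi-continuous.
\item[(ii)] \textup{(\cite[Corollary 1.3]{GNS}, together with \cite{Lan})} If $S\subset X$ is a klt Cartier divisor and $x\in S$ is a closed point, then $\mld_x(X,S)=\mld_x(S)$.
\item[(iii)] \textup{(\cite[Proposition 2.1]{Amb})} If $Z\subsetneq X$ is a subvariety with generic point $\eta$, then $\mld_x(X)=\mld_\eta(X)+\dim Z$ for a general closed point $x\in Z$.
\end{itemize}
\end{thm}

We need (i) and (ii) only for finite quotients of klt complete intersections, the setting studied earlier in \cite{NS1}, \cite{NS3}.

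\subsection{Twisted valuations}\label{subsec:tw}
The following is a valuative form of Yasuda's twisted arcs \cite{Yas}, which were applied to mld's in \cite{Nak}.

Let $g$ be an automorphism of finite order of a log canonical pair $(X,\Delta)$, with $X$ quasi-projective. A divisorial valuation $v$ is \textit{$g$-twisted} if
\[
v(f)\equiv\theta\pmod{\mbZ}
\]
for every non-zero rational function $f$ of weight $\theta$.

On an invariant affine open set meeting the center of $v$, all regular functions of non-integral weight vanish along that center. Hence the center is contained in $X^g$. For a closed point $x\in X^g$, we define
\[
\mld^g_x(X,\Delta):=\inf\{A_{X,\Delta}(v)\mid \text{$v$ is $g$-twisted with center $x$}\}.
\]
The infimum of the empty set is $+\infty$.

\begin{lem}\label{lem:quot}
Let a finite group $G$ act on $(X,\Delta)$, freely in codimension one, and let $(Y,\Delta_Y)$ be the quotient pair. For every prime divisor $E$ over $Y$, the valuation $\ord_E$ is the restriction of a $g$-twisted valuation for some $g\in G$. If $x$ is a $G$-fixed point with image $y$, then
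\[
\mld_y(Y,\Delta_Y)=\min_{g\in G}\mld^g_x(X,\Delta).
\]
\end{lem}

\begin{proof}
Take a prime divisor $E'$ over $X$ lying above $E$. Its inertia group is cyclic, say of order $e$. Let $g$ be the generator which multiplies a uniformizer by $\ee(1/e)$ modulo its square. Since $g$ acts trivially on the residue field, $\frac1e\ord_{E'}$ is $g$-twisted. It restricts to $\ord_E$.

Conversely, a $g$-twisted valuation $v$ is integer valued on $\mbC(Y)$. It therefore restricts to $m\ord_E$ for some $E$ and some positive integer $m$. Then $A_{X,\Delta}(v)=m\,a_E(Y,\Delta_Y)\ge a_E(Y,\Delta_Y)$.
\end{proof}

\begin{lem}\label{lem:prod}
Extend $g$ to $X\times\mbA^1$ so that the coordinate $z$ has weight $\theta\in(0,1]\cap\mbQ$. Put $\Delta_b:=\Delta\times\mbA^1+b\{z=0\}$, where $0\le b\le1$.
\begin{itemize}
\item[(i)] Let $v$ be a $g$-twisted valuation of $X$. Then
\[
w\Big(\sum f_kz^k\Big):=\min_k\{v(f_k)+k\theta\}
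\]
is $g$-twisted, and $A_{X\times\mbA^1,\Delta_b}(w)=A_{X,\Delta}(v)+(1-b)\theta$.
\item[(ii)] Let $w$ be a $g$-twisted valuation of $X\times\mbA^1$ with center $Z\times\{0\}$, where $Z\ne X$. Then its restriction $v$ to $\mbC(X)$ is $g$-twisted with center $Z$, and $A_{X\times\mbA^1,\Delta_b}(w)\ge A_{X,\Delta}(v)+(1-b)\theta$.
\end{itemize}
\end{lem}

\begin{proof}
In (ii), $v$ is divisorial, being a non-trivial restriction of a divisorial valuation. In both cases write $v=q\ord_E$, where $E$ is a divisor on a resolution $W$ of $X$.

In (i), $w$ is monomial with rational weights along $E\times\mbA^1$ and $W\times\{0\}$. This gives its log discrepancy. If $\sum f_kz^k$ has weight $\theta'$, then $f_k$ has weight $\theta'-k\theta$. Every rational eigenfunction is a quotient of two such polynomials, so $w$ is $g$-twisted.

In (ii), the center of $w$ on $W\times\mbA^1$ dominates $E$. The pair $(W\times\mbA^1,E\times\mbA^1+W\times\{0\})$ is log canonical at the generic point of this center. Hence
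\[
A_{X\times\mbA^1,\Delta_b}(w)\ge q\,a_E(X,\Delta)+(1-b)w(z).
\]
Since $w(z)$ is positive and congruent to $\theta$, we have $w(z)\ge\theta$.
\end{proof}

\subsection{Virtual tangent spaces}\label{subsec:vir}
Let $X$ be a projective lci variety of dimension $n$, $g$ an automorphism of finite order, and $x\in X^g$. Embed $X$ equivariantly into a projective space. On an invariant open neighborhood $M$ of $x$ in that space, $X$ is defined by a regular sequence of eigenfunctions $f_1,\dots,f_m$.

Let $\varphi_i\in(0,1]$ be the weight of $f_i$. Let $\theta_1,\dots,\theta_{n+m}\in(0,1]$ be the weights of local coordinates of $M$ at $x$ which are eigenfunctions. The \textit{virtual tangent space} at $x$ is the virtual representation
\[
\sum_j[\ee(\theta_j)]-\sum_i[\ee(\varphi_i)].
\]
It is the class of the tangent complex at $x$. So it is independent of the choices, and it is locally constant on $X^g$.

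We write $\age_x(g)$ for its age, and $d_x$ for the multiplicity of the eigenvalue $1$ in it. Then
\begin{equation}\label{eq:age}
\sum_j\theta_j-\sum_i\varphi_i=\age_x(g)+d_x,\qquad
\age_x(g)+\age_x(g^{-1})=n-d_x.
\end{equation}
The functions $f_i$ with $\varphi_i\ne1$ vanish on $M^g$. Thus $X^g$ is cut out in $M^g$ by the remaining ones, and
\begin{equation}\label{eq:dim}
d_x\le\dim_xX^g.
\end{equation}

\subsection{Rational curves and fixed points}
We quote three more results.

\begin{thm}[{\cite[Theorem II.1.3]{Kol}}]\label{thm:def}
Let $\sigma\colon\mbP^1\to Y$ be a morphism to a projective variety. Suppose that $Y$ is lci along the image, and that the image meets the smooth locus of $Y$. Then
\[
\dim_{[\sigma]}\Hom(\mbP^1,Y)\ge-K_Y\cdot\sigma+\dim Y.
\]
\end{thm}

\begin{thm}[\cite{TZ}]\label{thm:WA}
Let $K$ be the function field of a complex curve, and $W$ a smooth projective rationally connected variety over $K$. Suppose that $W$ becomes constant over a finite extension of $K$. Then $W(K)$ is dense in $\prod_{p\in P}W(\widehat K_p)$ for every finite set $P$ of places.
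\end{thm}

\begin{thm}[\cite{BFQ}]\label{thm:Lef}
Let $X$ be a projective scheme, embedded $g$-equivariantly into a smooth variety $M$, where $g$ has finite order. If $X^g$ is finite, then
\[
\sum_i(-1)^i\Tr(g^*|H^i(X,\mcO_X))
=\sum_{x\in X^g}\frac{\sum_i(-1)^i\Tr\big(g^*|\Tor_i^{\mcO_M}(\mcO_X,\mcO_{M^g})_x\big)}{\det(1-g^*|N^\vee_{M^g/M,x})}.
\]
\end{thm}

\begin{lem}\label{lem:lift}
Let $X$ be a projective klt variety, $g$ an automorphism of finite order, and $X'\to X$ an equivariant projective birational morphism. Then $(X')^g\to X^g$ is surjective.
\end{lem}

\begin{proof}
Fix $x\in X^g$. Take an equivariant projective resolution $\pi\colon W\to X$ which factors through $X'$, and whose reduced fiber $F$ over $x$ is a simple normal crossing divisor.

The map $H^i(F,\mbC)\to H^i(F,\mcO_F)$ is surjective by Hodge theory. It factors through the analytic stalk $(R^i\pi_*\mcO_W)_x$. This stalk vanishes for $i>0$, since $X$ has rational singularities. As $F$ is connected, the left-hand side in Theorem \ref{thm:Lef} for $F$ is $1$. Hence $F^g\ne\emptyset$.
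\end{proof}

\section{The duality on Fano varieties}
\subsection{The local inequality}

\begin{prop}\label{prop:upper}
Let $X$ be a projective klt lci variety, and $g\ne1$ an automorphism of finite order. Let $Z$ be an irreducible component of $X^g$, and $x\in Z$ a general point. Then there is a $g$-twisted valuation $v$ with center $Z$ such that
\[
A_X(v)\le\age_x(g)+d_x-\dim Z.
\]
\end{prop}

\begin{proof}
Let $r$ be the order of $g$. Choose $M$, $f_i$, $\theta_j$ and $\varphi_i$ as in Section \ref{subsec:vir} at some point of $Z$. The same data work at all nearby points of $Z$, so we may take $x$ to be general after making these choices. Put $\Theta:=\sum_j\theta_j$, and fix an integer $N>\max\{r\Theta,1\}$.

Consider
\[
\mcZ:=\{f_1=\lambda z_1,\ \dots,\ f_m=\lambda z_m\}\subset M\times\mbA^m_z\times\mbA^N_u\times\mbA^1_\lambda.
\]
We let $g$ act with weight $\varphi_i$ on $z_i$, with weight $1/r$ on each $u_k$, and trivially on $\lambda$.

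The open set $\{\lambda\ne0\}$ is isomorphic to $M\times\mbA^N\times\mbG_m$. The locus $\{\lambda=0\}$ is $\mcZ_0:=(X\cap M)\times\mbA^m\times\mbA^N$. So $\mcZ$ is a complete intersection, and $\mcZ_0$ is a normal klt Cartier divisor on it. It follows that $\mcZ$ is normal, and it is klt by inversion of adjunction.

The group $\langle g\rangle$ acts freely in codimension one on both $\mcZ$ and $\mcZ_0$. Hence $Q:=\mcZ/\langle g\rangle$ is klt, and $Q_0:=\{\lambda=0\}=\mcZ_0/\langle g\rangle$ is a klt Cartier divisor on $Q$.

Let $q_\lambda\in Q$ be the image of $(x,0,0,\lambda)$. For $\lambda\ne0$, take the monomial valuation at this smooth point of $\mcZ$ with values $\theta_j$ on the coordinates of $M$, $1/r$ on the $u_k$, and $1$ on the local coordinate of $\mbG_m$. It is $g$-twisted, so
\[
\mld_{q_\lambda}(Q)\le\Theta+N/r+1.
\]
By Theorem \ref{thm:known} (i), the same bound holds at $q_0$. Every divisor with center $q_0$ has order at least one along $Q_0$. Theorem \ref{thm:known} (ii) therefore gives
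\[
\mld_{q_0}(Q_0)=\mld_{q_0}(Q,Q_0)\le\Theta+N/r.
\]

Since $x$ is general, Theorem \ref{thm:known} (iii) and Lemma \ref{lem:quot} provide an integer $1\le k\le r$ and a $g^k$-twisted valuation $w$ of $\mcZ_0$, with center $(Z\cap M)\times\{0\}\times\{0\}$, such that
\[
A_{\mcZ_0}(w)\le\Theta+N/r-\dim Z.
\]
The coordinates of $\mbA^N$ have weight $k/r$ for $g^k$. So $A_{\mcZ_0}(w)\ge kN/r$ by Lemma \ref{lem:prod} (ii), and the choice of $N$ forces $k=1$.

Let $v$ be the restriction of $w$ to $\mbC(X)$. By the same lemma, $v$ is $g$-twisted with center $Z$, and
\[
A_X(v)+\sum_i\varphi_i+N/r\le A_{\mcZ_0}(w)\le\Theta+N/r-\dim Z.
\]
We conclude by \eqref{eq:age}.
\end{proof}

\subsection{The global inequality}
Let $g$ have order $r$, and put $\zeta:=\ee(1/r)$. We call a morphism $f\colon\mbP^1\to X$ \textit{equivariant} if $f(\zeta u)=gf(u)$ for all $u$. The absence of fixed points on $D$ is used through the following rigidity statement.

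\begin{lem}\label{lem:rigid}
Let $X$ be a projective variety with an automorphism $g$ of order $r$. Let $D$ be an effective ample Cartier divisor with $D\cap X^g=\emptyset$. Let $B$ be a smooth connected curve, and $F\colon B\times\mbG_m\to X$ a morphism satisfying $F(b,\zeta u)=gF(b,u)$.

Suppose that $F^{-1}(D)\subset B\times\Sigma$ for a finite set $\Sigma\subset\mbG_m$. Then $F(b,u)$ is independent of $b$.
\end{lem}

\begin{proof}
Let $\overline B$ be the smooth compactification of $B$. Then $F$ extends to a morphism on the complement of finitely many points of $\overline B\times\mbP^1$.

For each $b\in\overline B$, its restriction to $\{b\}\times\mbP^1$ extends to an equivariant morphism $f_b\colon\mbP^1\to X$. The point $f_b(0)$ is fixed by $g$, so it does not lie on $D$. Thus $f_b^{-1}(D)$ is finite.

We apply this to the finitely many points of $\overline B\setminus B$. For general $u$, it follows that $F$ is defined along $\overline B\times\{u\}$ and maps this complete curve into the affine variety $X\setminus D$. Hence $F$ is constant on this curve, which proves the lemma.
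\end{proof}

\begin{prop}\label{prop:lower}
Under the assumptions of Theorem \ref{thm:main}, let $v$ be a $g$-twisted valuation and $v'$ a $g^{-1}$-twisted valuation of $X$. Then
\[
A_X(v)+A_X(v')\ge n.
\]
\end{prop}

\begin{proof}
Let $\rho\colon X'\to X$ be the crepant lci modification, and put $D':=\rho^*D$. Log discrepancies on $X$ and on $X'$ agree. The centers of $v$ and $v'$ on $X$ lie in $X^g$, so they are disjoint from $D$. Note that $g\ne1$, since $D\ne\emptyset$.

\smallskip\noindent
\textit{Step 1: a fibration.}
Let $\mu_r$ act on $X'\times\mbP^1$ by $(x,u)\mapsto(gx,\zeta u)$, and consider
\[
\mcX:=(X'\times\mbP^1)/\mu_r\longrightarrow\mbP^1,\qquad t=u^r.
\]
The action is free over $\mbG_m$, and free in codimension one. In particular, $\mcX$ is lci over $\mbG_m$.

Let $\mcD$, $H_0$ and $H_\infty$ be the Weil divisors on $\mcX$ which pull back to $D'\times\mbP^1$, $X'\times\{0\}$ and $X'\times\{\infty\}$. Put $\Gamma:=\mcD+H_0+H_\infty$. Then $K_\mcX+\Gamma\equiv0$.

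Extend $v$ to $X'\times\mbA^1$ as in Lemma \ref{lem:prod} (i), with value $1/r$ on $u$. The restriction of this extension to $\mbC(\mcX)$ is divisorial and integer valued, and it has value $1$ on $t$. It is therefore $\ord_E$ for a prime divisor $E$ over $\mcX$, and
\[
\ord_Et=1,\qquad a_E(\mcX,\Gamma)=A_X(v).
\]
The inverse generator of $\mu_r$ acts by $g^{-1}$ on $X'$ and by $\zeta$ on $u^{-1}$. In the same way, $v'$ gives a prime divisor $E'$ with
\[
\ord_{E'}t^{-1}=1,\qquad a_{E'}(\mcX,\Gamma)=A_X(v').
\]

Blow up the centers of $E$ and $E'$ repeatedly and normalize \cite[Lemma 2.45]{KM}. We obtain a projective birational morphism $\mcY\to\mcX$ from a normal variety. It is an isomorphism over $\mbG_m$, and $E$ and $E'$ are divisors on $\mcY$. We keep the notation $\mcD$ for the strict transform.

Since $E$ and $E'$ have multiplicity one in their fibers, $\mcY\to\mbP^1$ is smooth at their general points. Remove from $\mcY$ all other components of the fibers over $0$ and $\infty$. Remove also the points of these two fibers which lie on $\mcD$, or at which $\mcY\to\mbP^1$ is not smooth. The resulting open set $\mcY^\circ$ is lci, $\mcD$ is Cartier on it, and it meets both $E$ and $E'$.

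\smallskip\noindent
\textit{Step 2: a section.}
Let $W\to X'$ be an equivariant projective resolution. As $X$ is a klt Fano variety, $W$ is rationally connected \cite{Zha}. So Theorem \ref{thm:WA} applies to the generic fiber $W_K$ of $(W\times\mbP^1)/\mu_r\to\mbP^1$, where $K=\mbC(t)$.

Let $U\subset X$ be an invariant dense open set over which $W\to X$ and $\rho$ are isomorphisms. It determines a common smooth open subset $U_K$ of $W_K$ and of the generic fiber of $\mcY$.

By smoothness, $\mcY^\circ$ has formal sections at $0$ and at $\infty$ whose generic points lie in $U_K$. Lying in $U_K$ and having a prescribed reduction in $\mcY$ are open conditions for the adic topologies. By Theorem \ref{thm:WA}, there is a section
\[
\sigma\colon\mbP^1\to\mcY^\circ
\]
whose generic point lies in $U_K$.

\smallskip\noindent
\textit{Step 3: deformations.}
Put $k:=\mcD\cdot\sigma$. We have $E\cdot\sigma=E'\cdot\sigma=1$, and $\sigma$ meets no other component of the two special fibers. Intersecting $\sigma$ with the pullback of $K_\mcX+\Gamma\equiv0$ gives
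\[
K_\mcY\cdot\sigma+k+\big(1-A_X(v)\big)+\big(1-A_X(v')\big)=0.
\]

A deformation of $\sigma$ has degree one over the base. It is thus the composition of a section with an automorphism of $\mbP^1$. By Theorem \ref{thm:def}, there is an irreducible locally closed subset $T$ of the space of sections, containing $\sigma$, with
\begin{equation}\label{eq:T}
\dim T\ge-K_\mcY\cdot\sigma+(n+1)-3=k+n-A_X(v)-A_X(v').
\end{equation}
After shrinking $T$, we may assume that all its sections lie in $\mcY^\circ$ and have generic point in $U_K$. None of them lies in $\mcD$. So $\tau\mapsto\tau^*\mcD$ defines a morphism
\[
\Phi\colon T\to|\mcO_{\mbP^1}(k)|\cong\mbP^k.
\]

We claim that $\Phi$ has finite fibers. Otherwise, there are a smooth connected curve $B$ and a non-constant morphism $B\to T$ along which $\Phi$ is constant.

Over $\mbG_m$, the base change of $\mcY$ by $t=u^r$ is $X'\times\mbG_m$. After composing with $\rho$, the family of sections therefore gives a morphism $F\colon B\times\mbG_m\to X$ with $F(b,\zeta u)=gF(b,u)$. Since $\Phi$ is constant on $B$, Lemma \ref{lem:rigid} applies, and $F$ is independent of $b$. But $\rho$ is an isomorphism over $U$, so $F(b,\cdot)$ determines the section corresponding to $b$. This is a contradiction.

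Hence $\dim T\le k$, and \eqref{eq:T} gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $X^g$ is projective and is contained in the affine variety $X\setminus D$, so it is finite. By Kawamata--Viehweg vanishing,
\[
H^i(X,\mcO_X)=H^i(X',\mcO_{X'})=0\qquad(i>0).
\]
Hence $X^g\ne\emptyset$ by Theorem \ref{thm:Lef}. The map $(X')^g\to X^g$ is surjective by Lemma \ref{lem:lift}.

Let $Z$ be an irreducible component of $(X')^g$, and $z\in Z$ a general point. Apply Proposition \ref{prop:upper} on $X'$ to $g$ and to $g^{-1}$, and apply Proposition \ref{prop:lower} to the two resulting valuations. By \eqref{eq:age} and \eqref{eq:dim},
\begin{align*}
n&\le\age_z(g)+\age_z(g^{-1})+2d_z-2\dim Z\\
&=n+d_z-2\dim Z\le n-\dim Z.
\end{align*}
Thus $\dim Z=0$ and $d_z=0$. This proves (i). It also shows that
\begin{equation}\label{eq:sum}
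\age_z(g)+\age_z(g^{-1})=n\qquad\text{for every } z\in(X')^g.
\end{equation}

Let $z,z'\in(X')^g$. By Proposition \ref{prop:upper}, there is a $g^{-1}$-twisted valuation with log discrepancy at most $\age_{z'}(g^{-1})$. Proposition \ref{prop:lower} and \eqref{eq:sum} then show that every $g$-twisted valuation $v$ satisfies
\[
A_X(v)\ge\age_{z'}(g).
\]
On the other hand, some $g$-twisted valuation $v$ with center $z$ satisfies $A_X(v)\le\age_z(g)$. Since $z$ and $z'$ are arbitrary, all the ages are equal.

Their common value is a lower bound for the log discrepancies of all $g$-twisted valuations. It is attained over every point of $(X')^g$, and hence over every point of $X^g$. This proves (ii), and (iii) follows from \eqref{eq:sum}.

For (iv), we apply Theorem \ref{thm:Lef} to $X'$, using the notation of Section \ref{subsec:vir} at $z\in(X')^g$. Since $z$ is isolated and $d_z=0$, the invariant equations form a regular sequence on $M^g$ at $z$. They define a scheme of finite length $\ell_z>0$. The other equations vanish on $M^g$. Computing $\Tor$ by the Koszul complex, we find that the local term at $z$ is
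\[
\ell_z\cdot\frac{\prod_{\varphi_i\ne1}(1-\ee(\varphi_i))}{\prod_{\theta_j\ne1}(1-\ee(\theta_j))}.
\]
For $0<\theta<1$, we have
\[
1-\ee(\theta)=2\sin(\pi\theta)\,\ee\big(\tfrac12(\theta-\tfrac12)\big),\qquad\sin(\pi\theta)>0.
\]
The denominator has $n$ more factors than the numerator. By (ii), every local term is therefore a positive real multiple of the same number $\ee\big(\frac12(\frac n2-c(g))\big)$. The local terms add up to $1$, so $c(g)-n/2\in2\mbZ$.

Both $c(g)$ and $c(g^{-1})$ are positive, since $X$ is klt. By (iii), $|c(g)-n/2|<n/2$, and so $c(g)=n/2$ if $n\le4$. Finally, if $g$ is conjugate to $g^{-1}$, then $c(g)=c(g^{-1})$, and (iii) again gives $c(g)=n/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
By Theorem \ref{thm:main} (i), the morphism $\mcX^g\to T$ is finite and surjective. Choose an irreducible component $Z$ of $\mcX^g$ which maps onto $T$.

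The morphism $\mcX\to T$ is flat with lci fibers, so its relative tangent complex is an equivariant perfect complex. The eigen-summands of its restriction to $Z$ have constant ranks. Thus the age of $g$ on the virtual tangent space of the fiber is constant along $Z$. Since $Z$ meets every fiber, the assertion follows from Theorem \ref{thm:main} (ii).
\end{proof}

\section{Precise inversion of adjunction on quotients of cones}

\begin{proof}[Proof of Theorem \ref{thm:PIA}]
Put $e:=\dim V$. Consider the line bundle
\[
p\colon L:=\Spec_X\bigoplus_{k\ge0}\mcO_X(kD)\longrightarrow X,
\]
with zero section $X_0$. The natural morphism $L\to C$ contracts $X_0$ to the vertex, and is an isomorphism elsewhere. The divisor of $s$ on $L$ is $X_0+p^*D$, and
\[
K_L+X_0+p^*D\sim p^*(K_X+D)\sim0.
\]
Let $C_D:=\{s=0\}\subset C$. Then $(L,X_0+p^*D)$ is the crepant pullback of $(C,C_D)$. It is log canonical, because $(X,D)$ is plt.

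We have $H^1(X,\mcO_X(kD))=0$ for $k\ge-1$. Hence $C_D$ is the normal cone over $D$. Its crepant pullback is $(L|_D,D_0)$, where $D_0$ is the zero section.

For $g\ne1$, the fixed locus of $g$ on $C$ is a finite union of lines, and on $C_D$ it is the vertex. Since $n\ge2$, the group $G$ acts freely in codimension one on both $C\times V$ and $C_D\times V$. So Lemma \ref{lem:quot} applies to $(Y,S)$ and to $S=(C_D\times V)/G$. In both cases we have to consider the twisted valuations centered in the product of the zero section with $\{0\}\subset V$.

The identity contributes $e$ in both cases. Indeed, the two pairs remain log canonical after adding the coordinate hyperplanes of $V$. Therefore each integer valued valuation in question has log discrepancy at least $e$. Equality holds for the monomial valuation with value $1$ on the zero section and on the coordinates of $V$.

An element $g\ne1$ has no fixed point on $L|_D\times V$, so it does not contribute to $S$. This gives $\mld_y(S)=e$.

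On $L\times V$, a $g$-twisted valuation centered in $X_0\times\{0\}$ has center $(x,0,0)$ for some $x\in X^g$. Over $X\setminus D$, the function $s$ identifies $L$ equivariantly with $(X\setminus D)\times\mbA^1$, and the boundary with $\{s=0\}$. The weights of $g$ on $V$, taken in $(0,1]$, add up to $e-\age_V(g^{-1})$. By Lemma \ref{lem:prod} and Theorem \ref{thm:main} (ii), the contribution of $g$ is
\[
c(g)+e-\age_V(g^{-1}).
\]
This proves the formula for $\mld_y(S)-\mld_y(Y,S)$.

By Theorem \ref{thm:main} (iii),
\[
\big(\age_V(g^{-1})-c(g)\big)+\big(\age_V(g)-c(g^{-1})\big)=\codim_VV^g-n.
\]
If the right-hand side is positive, then so is one of the two summands, and PIA fails. If $g$ is conjugate to $g^{-1}$ in $G$, then the two summands are equal, which gives the last formula.
\end{proof}

\end{document}
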